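\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\baselineskip 15pt

\title{The spectrum of almost resolvable cycle systems\\ for every cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $k\ge 3$ and $t\ge 1$, an almost resolvable $k$-cycle system of order $2kt+1$ exists if and only if $(k,t)\notin\{(3,1),(3,2),(4,1)\}$. This extends a theorem of Wang and Cao from odd cycle lengths to all cycle lengths, and solves a problem of Lindner, Meszka and Rosa. The construction also allows the cycles in a class to have different even lengths.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The vertices and edges of a graph $G$ form the sets $V(G)$ and $E(G)$, and $K_v$ is the complete graph of order $v$. A cycle is written by listing its vertices in cyclic order. A graph \emph{decomposes} into certain subgraphs if each of its edges lies in exactly one of them. A $2$-regular graph is bipartite precisely when all its cycles have even length.

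A decomposition of $K_v$ into cycles of length $k$ is a \emph{$k$-cycle system} of order $v$. Let $v=2kt+1$, so that such a system has $t(2kt+1)$ cycles. A set of $2t$ vertex-disjoint cycles of the system is an \emph{almost parallel class}, and a set of $t$ vertex-disjoint cycles is a \emph{half-parallel class}. The system is \emph{almost resolvable}, or a $k$-ARCS$(v)$, if its cycles can be divided into $kt$ almost parallel classes and one half-parallel class.

For $k=3$ these designs are the Hanani triple systems of Vanstone et al.\ \cite{VSS}. Lindner, Meszka and Rosa \cite{LMR} began the study of general even $k$. They reduced the existence question to the orders $2k+1$ and $4k+1$, and left these orders as an open problem (see also \cite{ABHL}). For short even cycles the following is known.

\begin{theorem}[\cite{ABHL,BHL,CNT,DLR,LMR}]\label{small}
Let $k\in\{4,6,8,10,14\}$ and $t\ge1$. There is no $4$-{\rm ARCS}$(9)$. A $k$-{\rm ARCS}$(2kt+1)$ exists whenever $(k,t)\notin\{(4,1),(8,2),(14,2)\}$.
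\end{theorem}

Wang and Cao \cite{WC} finished the odd case, building on \cite{CNT,NC,VSS,WLC}. They later treated most orders for $k\equiv2\pmod4$.

\begin{theorem}[\cite{WC}]\label{odd}
Let $k\ge3$ be odd and $t\ge1$. A $k$-{\rm ARCS}$(2kt+1)$ exists if and only if $(k,t)\notin\{(3,1),(3,2)\}$.
\end{theorem}

\begin{theorem}[\cite{WC2}]\label{twomodfour}
Let $k\ge6$, $k\equiv2\pmod4$ and $t\ge1$. A $k$-{\rm ARCS}$(2kt+1)$ exists if $t\ne2$ or $k\le10$.
\end{theorem}

To our knowledge these are the best results to date. They leave open every $t$ when $k\equiv0\pmod4$ and $k\ge12$, and they leave open $t=2$ when $k=8$ or when $k\equiv2\pmod4$ and $k\ge14$. We settle all of these cases, which gives our main result.

\begin{theorem}\label{main}
Let $k\ge3$ and $t\ge1$. A $k$-{\rm ARCS}$(2kt+1)$ exists if and only if
\[(k,t)\notin\{(3,1),(3,2),(4,1)\}.\]
\end{theorem}

All but one of the new systems come from the next theorem, in which the cycle lengths need not be equal.

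\begin{theorem}\label{general}
Let $m\ge7$. Let $F$ be a bipartite $2$-regular graph of order $4m$ having a cycle of length at least $8$, and let $H$ be any bipartite $2$-regular graph of order $2m$. Then $K_{4m+1}$ decomposes into $2m$ copies of $F$ and one copy of $H$.
\end{theorem}

When $F$ and $H$ are both single cycles, Theorem~\ref{general} is a case of the theorem of Bryant, Horsley and Pettersson \cite{BHP}. Our proof uses H\"aggkvist's idea \cite{Hag} of splitting a path with doubled vertices into two bipartite $2$-regular graphs. The plan of treating most edges in this way, and a sparse remainder by explicit pieces, is familiar from the work of Bryant and Danziger \cite{BD} on the Oberwolfach problem. The main new ingredient is the set of pieces in Section~3, which produces the missed vertices and the copy of $H$ together.

\section{Preliminary}

For disjoint sets $P$ and $Q$, let $K(P,Q)$ be the complete bipartite graph with parts $P$ and $Q$. Given pairwise disjoint $2$-sets $P_0,P_1,\dots,P_n$, we call
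\[
W(P_0,P_1,\dots,P_n)=K(P_0,P_1)\cup K(P_1,P_2)\cup\dots\cup K(P_{n-1},P_n)
\]
a \emph{chain of length $n$} from $P_0$ to $P_n$. Our basic lemma is a form of H\"aggkvist's lemma \cite{Hag} in which two $8$-cycles are attached to the chain. The two cycles may share vertices.

\begin{lemma}\label{basic}
Let $W=W(P_0,\dots,P_n)$, where $n\ge1$ and $P_j=\{u_j,u_j'\}$. Let $D$ and $D'$ be $8$-cycles such that $D$, $D'$ and $W$ are pairwise edge-disjoint, and suppose that
\begin{enumerate}
\item[$(i)$] $V(D)\cap V(W)=\{u_0,u_n'\}$ and $V(D')\cap V(W)=\{u_0',u_n\}$;
\item[$(ii)$] there is a vertex $w$ with $wu_0\in E(D)$ and $wu_0'\in E(D')$.
\end{enumerate}
If $F$ is a bipartite $2$-regular graph of order $2n+8$ having a cycle of length at least $8$, then $D\cup D'\cup W$ decomposes into two copies of $F$.
\end{lemma}

\begin{proof}
For $0\le j\le n$, a \emph{$j$-stage} is a decomposition of $D\cup D'\cup W(P_0,\dots,P_j)$ into $2$-regular graphs $G$ and $G'$ such that
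\begin{align*}
V(G)&=V(D)\cup P_0\cup\dots\cup P_{j-1}\cup\{u_j\},\\
V(G')&=V(D')\cup P_0\cup\dots\cup P_{j-1}\cup\{u_j'\},
\end{align*}
and such that $wu_j\in E(G)$ and $wu_j'\in E(G')$ for some vertex $w$. Thus $(D,D')$ is a $0$-stage. We use two operations on a $j$-stage. In both, condition $(i)$ ensures that the vertices added to $G$ are not already in $G$, and likewise for $G'$.

\emph{Operation 1} (for $j+1\le n$). Replace the edge $wu_j$ of $G$ by the path $w,u_j',u_{j+1},u_j$. Replace the edge $wu_j'$ of $G'$ by the path $w,u_j,u_{j+1}',u_j'$. The edges $wu_j$ and $wu_j'$ are exchanged between the two graphs, and each edge of $K(P_j,P_{j+1})$ is added once. The result is a $(j+1)$-stage, with $u_j$ in the role of $w$. The cycle of $G$ through $u_j$ has become longer by $2$ and now contains $u_{j+1}$. Similarly, the cycle of $G'$ through $u_j'$ has become longer by $2$ and now contains $u_{j+1}'$.

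\emph{Operation 2} (for $j+2\le n$). Add the $4$-cycle $(u_j',u_{j+1},u_{j+2},u_{j+1}')$ to $G$ and the $4$-cycle $(u_j,u_{j+1},u_{j+2}',u_{j+1}')$ to $G'$. These cycles decompose $W(P_j,P_{j+1},P_{j+2})$. The result is a $(j+2)$-stage, with $u_{j+1}$ in the role of $w$, and the new cycles contain $u_{j+2}$ and $u_{j+2}'$ respectively.

Let the cycle lengths of $F$ be $2l_1,\dots,2l_r$, where $l_1\ge4$. Starting from $(D,D')$, apply Operation~1 exactly $l_1-4$ times. Then, for $h=2,\dots,r$ in turn, apply Operation~2 once and Operation~1 exactly $l_h-2$ times. Since $l_1+\dots+l_r-4=n$, we end with an $n$-stage, and both of its graphs are isomorphic to $F$.
\end{proof}

The next lemma will be used to find the chains. It amounts to the existence of a terrace for $\Z_m$, in the sense of Bailey \cite{Bai}, that begins with $0,1,2$. The recursion in its proof is of the kind commonly used for graceful labellings of paths.

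\begin{lemma}\label{terrace}
For every $m\ge7$ there is a path $R$ with vertex set $\Z_m\setminus\{0,1\}$ and first vertex $2$ whose translates $R+i$, $i\in\Z_m$, cover each pair $\{g,h\}$ with $g-h\notin\{0,\pm1\}$ exactly twice, and cover no other pair.
\end{lemma}

\begin{proof}
Call an ordering $(s_0,\dots,s_r)$ of the integers $0,1,\dots,r$ \emph{good} if $s_0=2$ and the $r$ numbers $|s_j-s_{j-1}|$ form the multiset $\{2,2,3,4,\dots,r\}$. The following orderings are good.
\[
\begin{array}{c|l|l}
r&\text{ordering}&\text{differences}\\ \hline
3&(2,0,3,1)&2,3,2\\
4&(2,0,4,1,3)&2,4,3,2\\
6&(2,5,3,1,6,0,4)&3,2,2,5,6,4\\
7&(2,7,0,6,4,1,5,3)&5,7,6,2,3,4,2\\
10&(2,8,1,9,0,10,5,3,7,4,6)&6,7,8,9,10,5,2,4,3,2
\end{array}
\]
If $(s_0,\dots,s_r)$ is good, then
\[
(2,\ r+4,\ 1,\ r+5,\ 0,\ r+3-s_0,\ r+3-s_1,\ \dots,\ r+3-s_r)
\]
is an ordering of $0,1,\dots,r+5$. Its differences are $r+2$, $r+3$, $r+4$, $r+5$, $r+1$, followed by those of $(s_0,\dots,s_r)$, so it is good. Hence a good ordering exists for every $r\ge3$ with $r\ne5$.

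For $m\ne9$, take a good ordering with $r=m-4$, and let $R$ be the path $2,\,3+s_0,\dots,3+s_r$. Its differences are $2,3,\dots,m-4$, together with a second $2$ and a second $3$. For $m=9$, let $R$ be the path $2,6,8,5,3,7,4$, whose differences are $4,2,3,2,4,3$.

In both cases the edges of $R$ can be oriented so that their differences in $\Z_m$ are $2,3,\dots,m-2$, each occurring once. An edge of difference $\delta$ has the translates $\{i,i+\delta\}$, $i\in\Z_m$. So the pairs covered are those with $g-h\notin\{0,\pm1\}$, and each arises exactly twice, from $(i,\delta)=(g,h-g)$ and from $(i,\delta)=(h,g-h)$.
\end{proof}

From now until the end of Section~3, let $m\ge7$. For $i\in\Z_m$ put
\[
A_i=\{a_i,b_i\},\qquad B_i=\{c_i,d_i\},\qquad Q_i=A_i\cup B_i,
\]
and let $V(K_{4m+1})=\{\infty\}\cup\bigcup_{i\in\Z_m}Q_i$. Let $\Gamma_i$ be the graph formed by $K(Q_i,Q_{i+1})$, the four edges from $\infty$ to $Q_i$, and the two edges $a_ib_i$ and $c_id_i$.

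\begin{lemma}\label{chains}
The graph $K_{4m+1}$ decomposes into the graphs $\Gamma_i$ and chains $W_i$, $i\in\Z_m$, where $W_i$ is a chain of length $2m-5$ from $B_{i+2}$ to $A_{i+2}$ with vertex set $\bigcup_{g\ne i,i+1}Q_g$.
\end{lemma}

\begin{proof}
The graphs $\Gamma_i$ are pairwise edge-disjoint. The edges outside them are those of $K(A_g,B_g)$ for $g\in\Z_m$, and those of $K(Q_g,Q_h)$ for $g-h\notin\{0,\pm1\}$.

Take $R$ from Lemma~\ref{terrace}, and let $z$ be its last vertex. For each pair $\{g,h\}$ covered by the translates of $R$, call one of its two occurrences \emph{straight} and the other \emph{crossed}. For each $i$, form an auxiliary graph whose vertices are the $2m-4$ sets $A_g,B_g$ with $g\ne i,i+1$. A straight edge $\{g,h\}$ of $R+i$ contributes the edges $A_gA_h$ and $B_gB_h$, and a crossed edge contributes $A_gB_h$ and $B_gA_h$.

Each contribution is a perfect matching between $\{A_g,B_g\}$ and $\{A_h,B_h\}$. So the auxiliary graph consists of two disjoint paths, which start at $A_{i+2}$ and $B_{i+2}$ and end at $A_{i+z}$ and $B_{i+z}$ in some order. Adding the edge $A_{i+z}B_{i+z}$ gives a Hamilton path from $B_{i+2}$ to $A_{i+2}$. Let $W_i$ be the chain obtained by replacing each edge $PP'$ of this path by $K(P,P')$.

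The straight and the crossed occurrence of $\{g,h\}$ together cover $K(Q_g,Q_h)$ exactly once. The added edges cover each $K(A_g,B_g)$ exactly once, because $i+z$ runs through $\Z_m$.
\end{proof}

\section{$k$-ARCS$(2kt+1)$ for even $k\ge8$ and $kt\ge14$}

Here we prove Theorem~\ref{general} and then specialize it to cycles of equal length.

We shall give each $i\in\Z_m$ one of the types I, II, III, and decompose $\Gamma_i$ into three graphs $H_i$, $X_i$, $Y_i$ according to its type. The edges $a_ib_i$ and $c_id_i$ always belong to $X_i$. The other twenty edges are distributed as in Table~\ref{types}, where $xy$ stands for the edge $x_iy_{i+1}$ and $\infty x$ stands for the edge $\infty x_i$. Each row lists each of these twenty edges once.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
\text{type}&H_i&X_i\ \text{(besides $a_ib_i$ and $c_id_i$)}&Y_i\\ \hline
\text{I}&ca,cc&ad,ba,bb,cb,dc,dd,\infty b,\infty d&aa,ab,ac,bc,bd,cd,da,db,\infty a,\infty c\\
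\text{II}&aa,cc&ab,bc,bd,da,db,dd,\infty b,\infty c&ac,ad,ba,bb,ca,cb,cd,dc,\infty a,\infty d\\
\text{III}&aa,ca&ab,bc,bd,cb,dc,dd,\infty b,\infty d&ac,ad,ba,bb,cc,cd,da,db,\infty a,\infty c
\end{array}
\]
\caption{Three decompositions of $\Gamma_i$.}\label{types}
\end{table}

An assignment of types is \emph{admissible} if, for every $i\in\Z_m$, the types of $i$ and $i+1$ form one of the ordered pairs
\[
(\text{I},\text{II}),\quad(\text{I},\text{III}),\quad(\text{II},\text{II}),\quad(\text{II},\text{III}),\quad(\text{III},\text{I}).
\]

\begin{lemma}\label{half}
For every bipartite $2$-regular graph $H$ of order $2m$, there is an admissible assignment of types for which $\bigcup_{i\in\Z_m}H_i$ is isomorphic to $H$.
\end{lemma}

\begin{proof}
Partition $\Z_m$ into intervals, with one interval of size $s$ for each cycle of $H$ of length $2s$. Note that $s\ge2$. In the interval $j,j+1,\dots,j+s-1$, give type I to the first element, type III to the last, and type II to any others. This assignment is admissible. By Table~\ref{types}, the graphs $H_j,\dots,H_{j+s-1}$ form the $2s$-cycle
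\[
(c_j,\ a_{j+1},\dots,a_{j+s},\ c_{j+s-1},\dots,c_{j+1}).
\]
Its vertices are the $c_i$ and $a_{i+1}$ with $i$ in the interval, so different intervals give vertex-disjoint cycles.
\end{proof}

\begin{lemma}\label{pieces}
Fix an admissible assignment of types and let $i\in\Z_m$. There are distinct vertices $p,p'\in Q_{i+1}$ and $8$-cycles $D,D'$ such that
\begin{enumerate}
\item[$(i)$] $X_i\cup Y_{i+1}$ decomposes into $D$, $D'$ and $K(A_{i+2},\{p,p'\})$;
\item[$(ii)$] the only vertex of $D$ outside $Q_i\cup Q_{i+1}\cup\{\infty\}$ is $d_{i+2}$, and the only such vertex of $D'$ is $c_{i+2}$;
\item[$(iii)$] $D$ contains $p'$ but not $p$, and $D'$ contains $p$ but not $p'$;
\item[$(iv)$] there is a vertex $w$ with $wd_{i+2}\in E(D)$ and $wc_{i+2}\in E(D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the subscripts $i,i+1,i+2$ as $0,1,2$. There are five cases, according to the types of $i$ and $i+1$.
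\[
\begin{array}{c|c|c|c|c}
\text{types}&p&p'&D&D'\\ \hline
(\text{I},\text{II})&b_1&c_1&(d_2,c_1,d_0,d_1,a_0,b_0,\infty,a_1)&(c_2,d_1,\infty,d_0,c_0,b_1,b_0,a_1)\\
(\text{I},\text{III})&b_1&d_1&(d_2,c_1,d_0,d_1,a_0,b_0,\infty,a_1)&(c_2,c_1,\infty,d_0,c_0,b_1,b_0,a_1)\\
(\text{II},\text{II})&b_1&c_1&(d_2,c_1,b_0,d_1,d_0,c_0,\infty,a_1)&(c_2,d_1,\infty,b_0,a_0,b_1,d_0,a_1)\\
(\text{II},\text{III})&b_1&d_1&(d_2,c_1,b_0,d_1,d_0,c_0,\infty,a_1)&(c_2,c_1,\infty,b_0,a_0,b_1,d_0,a_1)\\
(\text{III},\text{I})&a_1&d_1&(d_2,c_1,\infty,d_0,d_1,b_0,a_0,b_1)&(c_2,a_1,\infty,b_0,c_1,d_0,c_0,b_1)
\end{array}
\]
Properties $(ii)$ and $(iii)$ can be read from each row. For $(iv)$, take $w$ to be the last listed vertex, which is the same for $D$ and $D'$.

For $(i)$, observe that in each row one cycle contains $a_0b_0$ and the other contains $c_0d_0$. The other seven edges of each cycle are given below in the notation of Table~\ref{types}. Edges of $\Gamma_i$ come before the semicolon and edges of $\Gamma_{i+1}$ after it. The last column lists the edges of $K(A_{i+2},\{p,p'\})$, all of which lie in $\Gamma_{i+1}$.
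{\small
\[
\begin{array}{c|c|c|c}
\text{types}&D&D'&K(A_{i+2},\{p,p'\})\\ \hline
(\text{I},\text{II})&ad,dc,dd,\infty b;\ ad,cd,\infty a&ba,bb,cb,\infty d;\ ac,dc,\infty d&ba,bb,ca,cb\\
(\text{I},\text{III})&ad,dc,dd,\infty b;\ ad,cd,\infty a&ba,bb,cb,\infty d;\ ac,cc,\infty c&ba,bb,da,db\\
(\text{II},\text{II})&bc,bd,dd,\infty c;\ ad,cd,\infty a&ab,da,db,\infty b;\ ac,dc,\infty d&ba,bb,ca,cb\\
(\text{II},\text{III})&bc,bd,dd,\infty c;\ ad,cd,\infty a&ab,da,db,\infty b;\ ac,cc,\infty c&ba,bb,da,db\\
(\text{III},\text{I})&ab,bd,dd,\infty d;\ bd,cd,\infty c&bc,cb,dc,\infty b;\ ac,bc,\infty a&aa,ab,da,db
\end{array}
\]
}%
In each row, the entries before the semicolons are exactly those of $X_i$ in Table~\ref{types}, and the remaining entries are exactly those of $Y_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Assign types as in Lemma~\ref{half}, and take the chains $W_i$ of Lemma~\ref{chains}. Since $\Gamma_i$ decomposes into $H_i$, $X_i$ and $Y_i$, the graph $K_{4m+1}$ decomposes into the copy $\bigcup_iH_i$ of $H$ and the $m$ graphs
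\[
G_i=X_i\cup Y_{i+1}\cup W_i,\qquad i\in\Z_m.
\]
It remains to decompose each $G_i$ into two copies of $F$.

Take $p,p',D,D'$ from Lemma~\ref{pieces}. The chain $W_i$ ends at $A_{i+2}$ and avoids $Q_{i+1}$, so
\[
W=W_i\cup K(A_{i+2},\{p,p'\})
\]
is a chain of length $n=2m-4$ from $B_{i+2}$ to $\{p,p'\}$. By Lemma~\ref{pieces}$(i)$, the graph $G_i$ decomposes into $D$, $D'$ and $W$. Put
\[
u_0=d_{i+2},\qquad u_0'=c_{i+2},\qquad u_n=p,\qquad u_n'=p'.
\]
The only vertices of $W$ in $Q_i\cup Q_{i+1}\cup\{\infty\}$ are $p$ and $p'$. Hence parts $(ii)$ and $(iii)$ of Lemma~\ref{pieces} give condition $(i)$ of Lemma~\ref{basic}, and part $(iv)$ gives condition $(ii)$. As $F$ has order $4m=2n+8$, Lemma~\ref{basic} decomposes $G_i$ into two copies of $F$.
\end{proof}

\begin{lemma}\label{even}
If $k\ge8$ is even and $kt\ge14$, then a $k$-{\rm ARCS}$(2kt+1)$ exists.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{general} with $m=kt/2$, letting $F$ consist of $2t$ disjoint $k$-cycles and $H$ of $t$ disjoint $k$-cycles. The $kt$ copies of $F$ are the almost parallel classes, and the copy of $H$ is the half-parallel class.
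\end{proof}

\section{$k$-ARCS$(2k+1)$ for $k=12$}

One open case lies below the range of Lemma~\ref{even}. We settle it by a difference construction in which two edges are switched in half of the translates. This device was introduced for the Oberwolfach problem by Deza et al.\ \cite{DFH}; see also \cite{SDT}.

\begin{lemma}\label{twelve}
A $12$-{\rm ARCS}$(25)$ exists.
\end{lemma}

\begin{proof}
Use the vertices $\infty$ and $x_g,y_g$ for $g\in\Z_{12}$. Translation by $i\in\Z_{12}$ adds $i$ to every subscript and fixes $\infty$. Let
\begin{align*}
S&=(x_0,x_6,y_4,y_{10},x_1,y_9,x_3,y_8,x_5,y_5,x_4,y_{11}),\\
S'&=(x_0,y_4,x_6,y_{10},x_1,y_9,x_3,y_8,x_5,y_5,x_4,y_{11}),\\
T&=(\infty,x_8,x_{11},x_7,x_9,x_{10},y_0,y_1,y_3,y_6,y_2,y_7).
\end{align*}
The cycles $S$ and $S'$ have the same vertices, and neither meets $T$. As almost parallel classes take $\{S+i,T+i\}$ for $0\le i\le5$ and $\{S'+i,T+i\}$ for $6\le i\le11$. As the half-parallel class take the $12$-cycle formed by the edges $x_gx_{g+5}$, $g\in\Z_{12}$.

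Say that $x_gy_h$ has \emph{mixed difference} $h-g$. The ten edges common to $S$ and $S'$ have mixed differences $10,9,8,6,5,3,0,1,7,11$, and the edge $x_{10}y_0$ of $T$ has mixed difference $2$. The edges of $T$ between two $x$'s have differences $\pm3,\pm4,\pm2,\pm1$, and those between two $y$'s have differences $\pm1,\pm2,\pm3,\pm4,\pm5$. Also, $T$ joins $\infty$ to one $x$ and one $y$. All twelve translates of these edges occur in the classes. Together with the half-parallel class, they cover exactly once every edge not of the form $x_gx_{g+6}$, $y_gy_{g+6}$ or $x_gy_{g+4}$.

The other two edges of $S$ are $x_0x_6$ and $y_4y_{10}$. Their translates by $0,\dots,5$ are the twelve edges of the first two forms. The other two edges of $S'$ are $x_0y_4$ and $x_6y_{10}$. Their translates by $6,\dots,11$ are the twelve edges of the third form.
\end{proof}

\section{Concluding remarks}

We can now assemble the main result.

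\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{odd} deals with odd $k$, and Theorem~\ref{small} deals with $k\in\{4,6\}$. These results include the three cases of non-existence. Let $k\ge8$ be even. If $kt\ge14$, apply Lemma~\ref{even}. Otherwise $t=1$ and $k\in\{8,10,12\}$. The first two values are covered by Theorem~\ref{small}, and the third by Lemma~\ref{twelve}.
\end{proof}

Thus no case of the existence problem for a $k$-ARCS$(2kt+1)$ remains open. For even $k\ge8$ the proof needs neither Theorem~\ref{twomodfour} nor a recursion on $t$. In particular, the lengths that are powers of $2$, which were noted in \cite{WC} to be beyond the method of that paper, need no separate treatment.

Theorem~\ref{general} suggests a wider question: for which bipartite $2$-regular graphs $F$ and $H$, of orders $4m$ and $2m$, does $K_{4m+1}$ decompose into $2m$ copies of $F$ and one copy of $H$? We have not answered this in general when $m\le6$, or when every cycle of $F$ has length $4$ or $6$. There is at least one exception, since no $4$-ARCS$(9)$ exists.

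\begin{thebibliography}{99}
\small

\bibitem{ABHL} P. Adams, E. J. Billington, D. G. Hoffman and C. C. Lindner, The generalized almost resolvable cycle system problem, \emph{Combinatorica} \textbf{30} (2010), 617--625.

\bibitem{Bai} R. A. Bailey, Quasi-complete Latin squares: construction and randomization, \emph{J. Roy. Statist. Soc. Ser. B} \textbf{46} (1984), 323--334.

\bibitem{BHL} E. J. Billington, D. G. Hoffman, C. C. Lindner and M. Meszka, Almost resolvable minimum coverings of complete graphs with 4-cycles, \emph{Australas. J. Combin.} \textbf{50} (2011), 73--85.

\bibitem{BD} D. Bryant and P. Danziger, On bipartite 2-factorizations of $K_n-I$ and the Oberwolfach problem, \emph{J. Graph Theory} \textbf{68} (2011), 22--37.

\bibitem{BHP} D. Bryant, D. Horsley and W. Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, \emph{Proc. London Math. Soc.} \textbf{108} (2014), 1153--1192.

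\bibitem{CNT} H. Cao, M. Niu and C. Tang, On the existence of cycle frames and almost resolvable cycle systems, \emph{Discrete Math.} \textbf{311} (2011), 2220--2232.

\bibitem{DLR} I. J. Dejter, C. C. Lindner, C. A. Rodger and M. Meszka, Almost resolvable 4-cycle systems, \emph{J. Combin. Math. Combin. Comput.} \textbf{63} (2007), 173--181; corrigendum/addendum, \textbf{66} (2008), 297--298.

\bibitem{DFH} A. Deza, F. Franek, W. Hua, M. Meszka and A. Rosa, Solutions to the Oberwolfach problem for orders 18 to 40, \emph{J. Combin. Math. Combin. Comput.} \textbf{74} (2010), 95--102.

\bibitem{Hag} R. H\"aggkvist, A lemma on cycle decompositions, \emph{Ann. Discrete Math.} \textbf{27} (1985), 227--232.

\bibitem{LMR} C. C. Lindner, M. Meszka and A. Rosa, Almost resolvable cycle systems---an analogue of Hanani triple systems, \emph{J. Combin. Des.} \textbf{17} (2009), 404--410.

\bibitem{NC} M. Niu and H. Cao, More results on cycle frames and almost resolvable cycle systems, \emph{Discrete Math.} \textbf{312} (2012), 3392--3405.

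\bibitem{SDT} F. Salassa, G. Dragotto, T. Traetta, M. Buratti and F. Della Croce, Merging combinatorial design and optimization: the Oberwolfach problem, arXiv:1903.12112.

\bibitem{VSS} S. A. Vanstone, D. R. Stinson, P. J. Schellenberg, A. Rosa, R. Rees, C. J. Colbourn, M. W. Carter and J. E. Carter, Hanani triple systems, \emph{Israel J. Math.} \textbf{83} (1993), 305--319.

\bibitem{WC} L. Wang and H. Cao, Completing the spectrum of almost resolvable cycle systems with odd cycle length, \emph{Discrete Math.} \textbf{341} (2018), 1479--1491; arXiv:1706.05958.

\bibitem{WC2} L. Wang and H. Cao, Almost resolvable $k$-cycle systems with $k\equiv2\pmod4$, arXiv:1710.00647.

\bibitem{WLC} L. Wang, S. Lu and H. Cao, Further results on almost resolvable cycle systems and the Hamilton--Waterloo problem, \emph{J. Combin. Des.} \textbf{26} (2018), 27--47.

\end{thebibliography}

\end{document}
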